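\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[A Short Proof of Piecewise Conjugacy]{A Short Proof of Piecewise Conjugacy for Multivariable $\ca$-Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis and Katsoulis proved that two automorphic multivariable $\ca$-dynamical systems with isometrically isomorphic operator algebras are piecewise conjugate on their Fell spectra and have unitarily equivalent correspondences. We give a short, self-contained proof of both statements. A product rule for the first Fourier coefficients yields a coisometric matrix that intertwines the two systems. In an irreducible representation, the squared norms of its entries add up to one along each row and to at most one along each column. Both statements follow by comparing these sums.
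\end{abstract}

\maketitle

\section{Introduction}

A multivariable $\ca$-dynamical system $(A,\al)$ gives rise to several non-selfadjoint operator algebras, among them the tensor algebra and the semicrossed product. The problem of recovering a dynamical system from such an algebra goes back to Arveson \cite{Arv}. For commutative $A$, Davidson and Katsoulis \cite[Theorem 3.22]{DK} recovered the system up to piecewise conjugacy. Kakariadis and Katsoulis \cite{KK}, building on one-variable work of Davidson and Kakariadis \cite{DKak}, then treated automorphisms of arbitrary unital $\ca$-algebras and an axiomatically defined class of algebras $\alg(A,\al)$. They showed that an isometric isomorphism between $\alg(A,\al)$ and $\alg(B,\be)$ has the following consequences:
\begin{itemize}
\item[(i)] the two systems have the same number of maps, and their correspondences are unitarily equivalent \cite[Theorem 4.5]{KK};
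\item[(ii)] the systems induced on the Fell spectra are piecewise conjugate \cite[Theorem 4.9]{KK}.
\end{itemize}
Statement (ii) is their main theorem. We reprove (i) and (ii) as Theorems~\ref{T:unitary} and~\ref{T:main}.

As far as we know, the proof in \cite{KK} is the only earlier one in this generality. Katsoulis \cite{Kat} obtained the analogue of (ii) for the Jacobson spectrum as a consequence of (ii). Katsoulis and Ramsey \cite{KR} proved unitary equivalence for arbitrary unital endomorphisms by constructing M\"obius automorphisms, but their argument is specific to tensor algebras and completely isometric isomorphisms. In the commutative case, short passages from unitary equivalence to piecewise or local conjugacy appear in work of Kakariadis \cite[Proposition 4.1]{Kak}, of Frausino, Ng and Sims \cite[Section 4]{FNS}, and of Bilich \cite{Bil}.

The argument of \cite{KK} starts from a matrix of first Fourier coefficients, which is shown to be right invertible by expanding words in the generators. A Gaussian elimination for intertwining matrices is developed in order to prove that this matrix is invertible, and its polar decomposition gives (i). For (ii), the spectrum is described through Ernest's railway representations, an approximation argument shows that certain entries vanish, and the elimination is run a second time.

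Our simplification is to take the polar part as soon as the matrix is known to be right invertible. This gives a coisometry, and one comparison of row sums with column sums, inequality (\ref{eq:count}) below, then replaces both eliminations. Ernest's theory and the approximation argument are not needed, and the expansion of words is replaced by the remark that a certain subspace is an algebra.

Several ingredients are borrowed. The coefficient matrix, the idea of proving that it has dense range, the use of a polar decomposition, the Schur-type observation in Proposition~\ref{P:count}\,(i), and the sorting of maps by their germs all appear in \cite{KK}. The product rule is implicit in the proof of \cite[Lemma 4.2]{KK}. As in \cite{Bil, FNS}, we work on the open set where a matrix entry does not vanish. The count is modelled on the classical fact that $[|u_{ij}|^2]$ is doubly stochastic for a scalar unitary matrix $[u_{ij}]$. No result of these papers is assumed in the proofs.

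\section{Preliminaries}

All $\ca$-algebras, $*$-homomorphisms and representations are unital and non-zero. An \emph{automorphic multivariable system} $(A,\al)$ is a $\ca$-algebra $A$ together with $*$-automorphisms $\al_1,\dots,\al_{n_\al}$, where $n_\al\geq 1$. For $a\in A$ we write
\[
\al(a)=\diag(\al_1(a),\dots,\al_{n_\al}(a)).
\]

\begin{definition}\label{D:alg}
A norm closed operator algebra $\A=\alg(A,\al)$ is \emph{associated with} $(A,\al)$ if it has elements $s_1,\dots,s_{n_\al}$ for which the following hold:
\begin{itemize}
\item[(i)] $\A\cap\A^*=A$.
\item[(ii)] $as_i=s_i\al_i(a)$ for all $a\in A$, and $s_ia=0$ only when $a=0$.
\item[(iii)] The monomials $s_{i_1}\cdots s_{i_k}a$, with $a\in A$ and degree $k\geq0$, span a dense subspace of $\A$.
\item[(iv)] For every $i$ there is a bounded linear idempotent $F_i$ of $\A$ onto $s_iA$ that vanishes on all monomials other than the $s_ia$.
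\end{itemize}
\end{definition}

This is the part of \cite[Definition 2.1]{KK} that we need; the idempotent onto $A$ required there plays no role. In (iv) we have made explicit that the range of $F_i$ is $s_iA$. The axiom is used in this form at the start of \cite[Section 4]{KK}, and Example~\ref{E:range} shows that it has to be read this way. The point is automatic when $\nor{s_ia}=\nor{a}$ for all $a$, as in tensor algebras and semicrossed products. By (ii) and (iii) the unit of $A$ is a unit for $\A$, and we take it to be the identity operator.

The \emph{Fell spectrum} $\hat A$ consists of the unitary equivalence classes of irreducible representations of $A$. Its topology is the quotient of the $w^*$-topology on the pure states under the GNS construction. An automorphism $\theta$ acts on it by $\hat\theta[\rho]=[\rho\theta]$. For every $a\in A$, the set
\[
U(a)=\{[\rho]\in\hat A \mid \rho(a)\neq0\}
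\]
is open. Indeed, its preimage consists of the pure states $\omega$ with $\omega(xay)\neq0$ for some $x,y\in A$.

Following \cite[Definition 3.16]{DK}, two systems $(X,\sigma_1,\dots,\sigma_n)$ and $(Y,\tau_1,\dots,\tau_n)$ of selfmaps of topological spaces are \emph{piecewise conjugate} if there are a homeomorphism $\varphi\colon X\to Y$ and an open cover $\{U_g\mid g\in S_n\}$ of $Y$ such that $\tau_i=\varphi\sigma_{g(i)}\varphi^{-1}$ on $U_g$, for all $i$ and $g$.

Finally, let $(B,\al)$ and $(B,\be)$ be systems on the same algebra. A matrix $v\in M_{n_\be,n_\al}(B)$ \emph{intertwines} $\be$ and $\al$ if $\be(a)v=v\al(a)$ for all $a\in B$. Taking adjoints gives $v^*\be(a)=\al(a)v^*$, and therefore
\begin{equation}\label{eq:commute}
vv^* \text{ commutes with } \be(B), \qquad v^*v \text{ commutes with } \al(B).
\end{equation}
The correspondences $X_{(A,\al)}$ and $X_{(B,\be)}$ of two systems are \emph{unitarily equivalent} when, for some $*$-isomorphism $\ga\colon A\to B$, a unitary matrix intertwines $\be$ and $(\ga\al_j\ga^{-1})_j$.

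\section{Coisometric matrices over $\ca$-algebras}

The following proposition takes the place of Gaussian elimination. It applies in particular to every irreducible representation $\rho$.

\begin{proposition}\label{P:count}
Let $\al=(\al_1,\dots,\al_m)$ and $\be=(\be_1,\dots,\be_n)$ be tuples of $*$-automorphisms of $B$, and let $v\in M_{n,m}(B)$ intertwine $\be$ and $\al$, with $vv^*=I_n$. Let $\rho$ be a representation of $B$ whose range has trivial center.
\begin{itemize}
\item[(i)] If $\rho(v_{ij})\neq0$, then $\rho\be_i$ and $\rho\al_j$ are equivalent by a unitary in $\rho(B)$.
\item[(ii)] Let $\approx$ be an equivalence relation on $\Aut(B)$ such that $\be_i\approx\al_j$ whenever $\rho(v_{ij})\neq0$. Then there is an injection $g\colon\{1,\dots,n\}\to\{1,\dots,m\}$ with $\be_i\approx\al_{g(i)}$ for all $i$.
\item[(iii)] We have $n\leq m$, and if $n=m$ then $v$ is unitary.
\end{itemize}
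\end{proposition}

\begin{proof}
Put $p_{ij}=\nor{\rho(v_{ij})}^2$. The entry $v_{ij}$ intertwines $\be_i$ and $\al_j$, which are onto, so $v_{ij}v_{ij}^*$ and $v_{ij}^*v_{ij}$ are central by (\ref{eq:commute}). Hence
\[
\rho(v_{ij}v_{ij}^*)=p_{ij}1=\rho(v_{ij}^*v_{ij}).
\]
If $p_{ij}\neq0$, then $p_{ij}^{-1/2}\rho(v_{ij})$ is the unitary required in (i).

The diagonal entries of $vv^*=I_n$ and $v^*v\leq I_m$ now give $\sum_j p_{ij}=1$ and $\sum_i p_{ij}\leq1$. For a class $C$ of $\approx$, let $I=\{i\mid\be_i\in C\}$ and $J=\{j\mid\al_j\in C\}$. Since $p_{ij}=0$ for $i\in I$ and $j\notin J$, we have
\begin{equation}\label{eq:count}
|I|=\sum_{i\in I}\sum_{j\in J}p_{ij}\leq|J|.
\end{equation}
Choosing an injection $I\to J$ for each class proves (ii).

Summing over all indices gives $n=\sum_{i,j}p_{ij}\leq m$. If $n=m$, then every column sum equals $1$, so $\rho$ annihilates the diagonal entries of $I_m-v^*v$. As this holds for every irreducible $\rho$, the positive matrix $I_m-v^*v$ has zero diagonal, and hence is zero.
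\end{proof}

\section{The main results}

Let $\ga\colon\alg(A,\al)\to\alg(B,\be)$ be an isometric isomorphism. We begin with a standard reduction (cf.\ \cite{DKsimple}). If $u\in A$ is unitary, then $\ga(u)$ and its inverse $\ga(u^*)$ are contractions. Thus $\ga(u)$ is unitary and $\ga(u)^*=\ga(u^*)$, so $\ga(u)\in B$ by Definition~\ref{D:alg}\,(i). Since unitaries span $A$, and the same reasoning applies to $\ga^{-1}$, the map $\ga$ restricts to a $*$-isomorphism of $A$ onto $B$. The homeomorphism $[\rho]\mapsto[\rho\ga^{-1}]$ of $\hat A$ onto $\hat B$ conjugates $\hat\al_j$ to the map induced by $\ga\al_j\ga^{-1}$.

We may therefore identify the two algebras by means of $\ga$. From now on $A=B$, and a single algebra $\A$ is associated both with $(B,\al)$, through generators $s_1,\dots,s_m$, and with $(B,\be)$, through generators $t_1,\dots,t_n$. We view $B^n$ as a space of columns, with standard basis $e_1,\dots,e_n$.

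\begin{lemma}\label{L:product}
There are bounded linear maps $D\colon\A\to B^n$ and $E\colon\A\to B$ such that $D(t_i)=e_i$ for all $i$, $D(a)=0$ and $E(a)=a$ for all $a\in B$, and
\begin{equation}\label{eq:product}
D(xy)=D(x)E(y)+\be(E(x))D(y), \qquad x,y\in\A.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_i$ be the idempotent onto $t_iB$. Its range is closed, so the bijection $a\mapsto t_ia$ of $B$ onto $t_iB$ has a bounded inverse. Hence $F_i(x)=t_iD_i(x)$ defines a bounded map $D_i\colon\A\to B$. Let $D(x)$ be the column with entries $D_i(x)$, and let $E(x)=D_1(t_1x)$.

On monomials in the $t_i$ we have $E(a)=a$ and $D(t_ia)=e_ia$, while $E$ vanishes in degrees other than $0$ and $D$ vanishes in degrees other than $1$. By continuity it suffices to check (\ref{eq:product}) for monomials $x,y$, and all terms vanish unless their degrees add up to $1$. For $(x,y)=(t_ia,a')$ both sides equal $e_iaa'$. For $(x,y)=(a,t_ia')$ both sides equal $e_i\be_i(a)a'$.
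\end{proof}

\begin{proposition}\label{P:coisometry}
There is a matrix $v\in M_{n,m}(B)$ that intertwines $\be$ and $\al$ and satisfies $vv^*=I_n$.
\end{proposition}

\begin{proof}
Let $b\in M_{n,m}(B)$ have columns $D(s_1),\dots,D(s_m)$. Applying (\ref{eq:product}) to both sides of $as_j=s_j\al_j(a)$ shows that $\be(a)b=b\al(a)$ for all $a\in B$.

Consequently the subspace $N=bB^m$ of $B^n$ satisfies $\be(B)N\subseteq N$, as well as $NB\subseteq N$. By (\ref{eq:product}), $D^{-1}(N)$ is a subalgebra of $\A$. It contains $B$ and every $s_j$, so it is dense, and thus each $e_i=D(t_i)$ lies in the closure of $N$. We can therefore choose $c\in M_{m,n}(B)$ with $\nor{I_n-bc}<1$.

Then $bc$ is invertible, and so is $bb^*$, because $(bc)(bc)^*\leq\nor{c}^2bb^*$. By (\ref{eq:commute}), $bb^*$ commutes with $\be(B)$. Hence $v=(bb^*)^{-1/2}b$ has the required properties.
\end{proof}

We can now prove the two theorems of Kakariadis and Katsoulis.

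\begin{theorem}\label{T:unitary}
Suppose that automorphic multivariable systems $(A,\al)$ and $(B,\be)$ have isometrically isomorphic associated algebras. Then $n_\al=n_\be$, and $X_{(A,\al)}$ is unitarily equivalent to $X_{(B,\be)}$.
\end{theorem}

\begin{proof}
Take $v$ from Proposition~\ref{P:coisometry}. Proposition~\ref{P:count}\,(iii) gives $n\leq m$, and exchanging the two systems gives $m\leq n$. So $n=m$, and the same statement shows that $v$ is unitary.
\end{proof}

\begin{theorem}\label{T:main}
Suppose that automorphic multivariable systems $(A,\al)$ and $(B,\be)$ have isometrically isomorphic associated algebras. Then $(\hat A,\hat\al)$ and $(\hat B,\hat\be)$ are piecewise conjugate.
\end{theorem}

\begin{proof}
We keep the matrix $v$, and recall that $A=B$ and $m=n$. For $g\in S_n$, let $U_g$ be the interior of the subset of $\hat B$ on which $\hat\be_i=\hat\al_{g(i)}$ for all $i$. We must show that these sets cover $\hat B$.

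Fix $[\rho]\in\hat B$, and write $\theta\approx\theta'$ if $\hat\theta$ and $\hat\theta'$ agree on a neighborhood of $[\rho]$. By Proposition~\ref{P:count}\,(i), the maps $\hat\be_i$ and $\hat\al_j$ agree at every point of the open set $U(v_{ij})$. Thus $\be_i\approx\al_j$ whenever $\rho(v_{ij})\neq0$. Proposition~\ref{P:count}\,(ii) provides $g\in S_n$ with $\be_i\approx\al_{g(i)}$ for all $i$, which means that $[\rho]\in U_g$.
\end{proof}

\section{Concluding remarks}

The other conjugacy invariants of \cite{KK, Kat} come from the same count. If $B$ has trivial center, apply Proposition~\ref{P:count} to a faithful $\rho$, with $\approx$ meaning equality modulo inner automorphisms. This shows that the systems are outer conjugate, as in \cite[Theorem 4.7]{KK}.

The proof of Theorem~\ref{T:main} uses the topology only through the openness of the sets $U(a)$. It therefore applies to the Jacobson spectrum, where $\{P\mid a\notin P\}$ is open by definition, and gives the theorem of \cite{Kat}. It also gives \cite[Theorem 4.11]{KK}. The spectrum in that result consists of the representations on a fixed Hilbert space whose ranges have trivial center, taken modulo unitaries in the range. Its topology is generated by the sets $\{[\rho']\mid\nor{(\rho-\rho')(a)\xi}<\varepsilon\}$. If $\rho(a)\xi\neq0$, the choice $\varepsilon=\nor{\rho(a)\xi}$ gives a neighborhood of $[\rho]$ on which $a$ does not vanish, as needed.

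We close by justifying our reading of Definition~\ref{D:alg}\,(iv). If $F_i$ were only prescribed on monomials, so that its range could be the closure of a non-closed space $s_iA$, then the statement of Theorem~\ref{T:main} would be false.

\begin{example}\label{E:range}
On $[-1,1]$ let $\sigma_1(x)=x$ and $\sigma_2(x)=x^3$. Let $(\tau_1,\tau_2)$ equal $(\sigma_1,\sigma_2)$ on $[0,1]$ and $(\sigma_2,\sigma_1)$ on $[-1,0]$. These systems are not piecewise conjugate, since neither $\tau_i$ is the identity near $0$. On $A=C[-1,1]$ put $\al_i(f)=f\circ\sigma_i$ and $\be_i(f)=f\circ\tau_i$. Let $V_1,V_2$ be the generating isometries of the tensor algebra $\T^+(A,\al)$, write $x_\pm=\max(\pm x,0)$, and set
\[
s_i=V_i|x|,\qquad t_1=V_1x_++V_2x_-,\qquad t_2=V_2x_++V_1x_-.
\]
The $s_i$ satisfy the covariance relations for $\al$, and the $t_i$ those for $\be$. Comparing Fourier coefficients shows that none of them is a divisor of zero on either side. Together with $A$, each pair generates the same closed algebra $\A$, namely the one generated by $A$ and all $V_if$ with $f(0)=0$. This algebra inherits from $\T^+(A,\al)$ the diagonal $A$ and the expectation onto it.

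The degree one part of any $y\in\A$ is $V_1f_1+V_2f_2$ with $f_1(0)=f_2(0)=0$. Hence
\[
y\mapsto V_if_i \qquad\text{and}\qquad y\mapsto V_i(f_i\chi_{[0,1]})+V_{3-i}(f_{3-i}\chi_{[-1,0]})
\]
are bounded idempotents on $\A$. They act as prescribed on the monomials in $s_1,s_2$ and in $t_1,t_2$, respectively. Under the weaker reading, $\A$ would thus be associated with both systems.
\end{example}

\end{document}
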